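\documentclass[11pt,reqno,sort]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}

\title{On point-primitive generalized quadrangles of product action and twisted wreath type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bamberg, Popiel and Praeger conjectured that a point-primitive automorphism group of a finite thick generalized quadrangle is affine or almost simple. We adapt the multiplier method of Di and Feng to the product action and twisted wreath types. We show that product actions with more than two factors never occur. We also prove the conjecture for quadrangles of order $(s,t)$, except when $s+t$ divides $st+1$ and is divisible by every prime divisor of the number of points. In particular, the conjecture holds whenever $st$ is even or $\gcd(s,t)>1$.
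\newline
\noindent Keywords: generalized quadrangle, primitive group, product action, twisted wreath product, multiplier
\end{abstract}

\maketitle

\section{Introduction}

A finite generalized quadrangle of order $(s,t)$ is a point-line geometry $\cS=(\cP,\cL)$ with $s+1$ points on a line and $t+1$ lines through a point, in which two points lie on at most one line, and a point off a line $\ell$ is collinear with exactly one point of $\ell$. It is thick if $s,t\ge2$. A group of automorphisms that is regular on $\cP$ is a Singer group. A multiplier of a Singer group is an automorphism of $\cS$ that normalizes it and fixes a chosen base point.

The first step in classifying geometries with a primitive group is usually a reduction by the O'Nan-Scott Theorem \cite{LPS}, whose eight types we name as in \cite{Praeger}. A point-primitive group of a thick generalized hexagon or octagon is almost simple \cite{Hex}. For quadrangles the same is true if the group is also primitive on lines \cite{BGMRS}, and this is the starting point of the recent classification of primitive flag-transitive quadrangles by Burness, Feng and Lu \cite{BFL}. With no hypothesis on lines, affine groups do occur. The corresponding quadrangles arise from pseudo-hyperovals and have order $(2^f-1,2^f+1)$, cf. \cite{DWT,BGPP}. Bamberg, Popiel and Praeger \cite{BPP} conjectured that every point-primitive automorphism group of a finite thick generalized quadrangle is affine or almost simple.

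In support of the conjecture, they excluded type HC and restricted the other nonaffine types by bounding the number of fixed points of an automorphism. For type PA (product action) they showed that the socle has at most four simple factors. The cases of three and four factors were left open for groups of Lie type and for one family of alternating groups; this part of their work uses bounds on involution fixity, cf. \cite{BC}. For type TW (twisted wreath) they obtained only the general bound on fixed points. Di and Feng \cite{DF} then excluded type HS and shortened the lists for types SD and CD. Their key observation is that a group acts transitively on the fixed points of a multiplier. This leaves few possibilities for the fixed substructure, and these can be tested against Benson's congruence. Types PA and TW are not treated in \cite{DF}.

We apply this idea to those two types. A group of type PA need not contain a Singer group, but a point stabilizer in one factor of the socle is centralized by all the other factors, and this is enough for it to play the role of a group of multipliers. Our main result is the following.

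\begin{thm}\label{thm:main}
Let $\cS=(\cP,\cL)$ be a finite thick generalized quadrangle of order $(s,t)$. Let $G$ be a point-primitive automorphism group of $\cS$ that is neither affine nor almost simple.
\begin{enumerate}
\item[(1)] The integer $s+t$ divides $st+1$, and every prime divisor of $|\cP|$ divides $s+t$.
\item[(2)] If $G$ has type PA, with socle $T^r$ acting on $\cP=\Omega^r$, then $r=2$, the group $T$ is not isomorphic to $\PSL(2,q)$ for any $q$, and the conditions in Table~\ref{tab:1} hold.
\end{enumerate}
\end{thm}

\begin{table}[h!]
\centering
\caption{Here $n=|\Omega|$, $\alpha\in\Omega$, and $\fix(h)$ is the number of fixed points of $h$ on $\Omega$.}
\label{tab:1}
\begin{tabular}{ll}
\hline
Quantity & Conditions\\
\hline
$k=|T_\alpha|$ & $k$ is even, $k\mid n$, $k\mid s-1$ and $k^2\mid t+1$\\
$d$, the odd part of $s+1$ & $d\mid n$, and $d\mid\fix(h)^2$ for all $h\in T$ of order $2$ or $3$\\
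$\fix(h)$ for $1\ne h\in T$ & $\fix(h)\le n/(s+1)<n^{1/2}$\\
\hline
\end{tabular}
\end{table}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(1)] If $st$ is even or $\gcd(s,t)>1$, then every point-primitive automorphism group of a finite thick generalized quadrangle of order $(s,t)$ is almost simple.
\item[(2)] Fix a nonabelian finite simple group $T$. Only finitely many finite thick generalized quadrangles with $t\ne s+2$ have a point-primitive group with socle $T^m$ for some $m\ge2$.
\end{enumerate}
\end{cor}

Thus the cases of three and four factors are closed for all quadrangles, and the conjecture holds for every order that fails the conditions in Theorem~\ref{thm:main}~(1). We do not prove the conjecture in full. What remains is described in Section 6.

Section 2 collects the facts on quadrangles that we need. Section 3 deals with fixed substructures that carry a transitive group. We treat type PA in Section 4 and the other types in Section 5, where Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved.

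\section{Preliminaries}

A \emph{grid} is a geometry whose lines fall into two families, called \emph{reguli}, such that each regulus partitions the points into at least two lines, and lines from different reguli meet in exactly one point. A \emph{dual grid} is the dual of a grid.

From now on, $\cS=(\cP,\cL)$ is a finite thick generalized quadrangle of order $(s,t)$, and we identify a line with its set of points. A \emph{secant} of a subset $\Sigma\subseteq\cP$ is a line containing at least two points of $\Sigma$. We regard $\Sigma$ as a geometry whose lines are its secants. A set without secants is a \emph{partial ovoid}. A grid in $\cS$ has at most $(s+1)^2$ points, and we call it \emph{full} if equality holds. Since $\cS$ has no triangles, any set of pairwise collinear points lies on a line.

For an automorphism $g$, let $\cP_0(g)$ be the set of its fixed points, let $\cP_1(g)$ be the set of points $x\ne x^g$ collinear with $x^g$, and let $\cP_2(g)$ consist of the remaining points. We call $g$ \emph{anisotropic} if $\cP_2(g)=\cP$. The points and lines fixed by $g$ form its \emph{fixed substructure}.

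\begin{lemma}\emph{\cite[1.2.1, 1.2.3, 1.8.1, 2.2.1]{PT}}\label{lem:basic}
We have $|\cP|=(s+1)(st+1)$ and $|\cL|=(t+1)(st+1)$. Moreover:
\begin{enumerate}
\item[(i)] $s\le t^2$ and $t\le s^2$;
\item[(ii)] a partial ovoid has at most $st+1$ points;
\item[(iii)] if $\cS$ has a subquadrangle of order $(s',t')$, then $s=s'$ or $s\ge s't'$, and $t=t'$ or $t\ge s't'$.
\end{enumerate}
\end{lemma}

From (i) we obtain
\begin{equation}\label{eq:size}
(s+1)^2<|\cP|<(s+1)^4,\qquad (t+1)^2<|\cP|.
\end{equation}

\begin{lemma}\emph{\cite[2.4.1]{PT}}\label{lem:fixed}
For an automorphism $g$ of $\cS$, one of the following holds:
\begin{enumerate}
\item[(a)] $g$ fixes no point, or $g$ fixes no line;
\item[(b)] some point lies on every fixed line;
\item[(c)] all fixed points lie on one line;
\item[(d)] the fixed substructure is a grid, a dual grid or a thick subquadrangle.
\end{enumerate}
\end{lemma}

\begin{lemma}[Benson, {\cite[1.9.1]{PT}}]\label{lem:benson}
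Every automorphism $g$ of $\cS$ satisfies
\[
(t+1)|\cP_0(g)|+|\cP_1(g)|\equiv st+1\pmod{s+t}.
\]
In particular, if $\cS$ has an anisotropic automorphism, then $s+t$ divides $st+1$.
\end{lemma}

The next lemma rests on localizing at a prime that does not divide $s+t$. This idea comes from the work of Ott \cite{Ott} on Singer groups, which Nelson and Swartz \cite{NS} extended to partial difference sets. We give a proof of the form that we use.

\begin{lemma}\label{lem:ott}
Let $g$ be an automorphism of prime order $p$ without fixed points. If $\cP_1(g)=\varnothing$ or $\cP_1(g)=\cP$, then $p$ divides $s+t$.
\end{lemma}
\begin{proof}
Suppose that $p\nmid s+t$. Let $A$ be the adjacency matrix of the collinearity graph, let $J$ be the all-one matrix, and put $M=A+(t+1)I$. The graph is strongly regular, and
\[
MJ=(s+1)(t+1)J,\qquad M^2=(s+t)M+(t+1)J.
\]
For $c\in\{1/(s+1),\,(t+1)/(st+1)\}$, put $E=(M-cJ)/(s+t)$. The symmetric matrix $E$ has eigenvalue $1$ or $0$ on the all-one vector, and only the eigenvalues $0$ and $1$ on its orthogonal complement. Hence $E^2=E$. Since $s+t=(s+1)(t+1)-(st+1)$, the prime $p$ does not divide both $s+1$ and $st+1$. So we may choose $c$ such that $E$ has entries in the local ring $\mathbb Z_{(p)}$.

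As $g$ has no fixed points, the permutation module $\mathbb Z_{(p)}^{\cP}$ is free over the local ring $\mathbb Z_{(p)}[\langle g\rangle]$. The idempotent $E$ commutes with $g$, so its image is a direct summand, and is therefore free as well. Thus $g$ has trace $0$ on this image, that is,
\[
0=\mathrm{tr}(gE)=\frac{|\cP_1(g)|-c|\cP|}{s+t}.
\]
This is impossible, since $0<c<1$.
\end{proof}

\section{Fixed substructures with a transitive group}

Our first proposition is modelled on \cite[Proposition 3.1 and Theorem 3.3]{DF}, where $K$ is generated by a multiplier and $C$ is its centralizer in a Singer group.

\begin{prop}\label{prop:hom}
Let $\Sigma$ be the set of points fixed by an automorphism group $K$ of $\cS$. Suppose that $\Sigma$ is an orbit of a perfect automorphism group $C$ of $\cS$. Then $\Sigma$ is a partial ovoid, a subset of a line, a grid or a thick subquadrangle. If $\Sigma$ is a grid, then $C$ preserves each regulus.
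\end{prop}
\begin{proof}
Every point of $\Sigma$ lies on the same number $c$ of secants, and we may assume that $c\ge1$. Each secant $\ell$ is fixed by $K$. So if $y\in\Sigma\setminus\ell$, then the point of $\ell$ collinear with $y$ belongs to $\Sigma$ and lies on a second secant.

If $c=1$, it follows that $\Sigma$ lies on a line. If $c=2$, the secants that meet a given secant partition $\Sigma$. Applying this to two concurrent secants gives the reguli of a grid. They are preserved by $C$, because $C$ has no subgroup of index $2$.

Let $c\ge3$. Disjoint secants contain equally many points of $\Sigma$, by projection. Given two secants through $y$, take a point $z\ne y$ of $\Sigma$ on a third secant through $y$. Any other secant through $z$ is disjoint from the first two. Hence all secants contain the same number $s'+1$ of points of $\Sigma$, and $\Sigma$ is a subquadrangle of order $(s',c-1)$. If $s'=1$, its collinearity graph is complete bipartite, and $C$ has a subgroup of index $2$. So $\Sigma$ is thick.
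\end{proof}

\begin{lemma}\label{lem:chain}
Let $\Sigma$ be a subquadrangle of order $(s_1,t_1)$, and suppose that $\Sigma\subsetneq\cP_0(\theta)$ for an automorphism $\theta\ne1$.
\begin{enumerate}
\item[(1)] If $\Sigma$ is a full grid, then $t=s^2$.
\item[(2)] If $\Sigma$ is thick, then $s>s_1$, and either $|\Sigma|^2<|\cP|$ or $s_1=t_1=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, Lemma~\ref{lem:fixed} shows that the fixed substructure of $\theta$ is a thick subquadrangle, say of order $(s_2,t_2)$. We apply Lemma~\ref{lem:basic} to the chain $\Sigma\subsetneq\cP_0(\theta)\subsetneq\cP$.

If $s_1=s$, then $t_2\ge st_1$ and $t\ge st_2\ge s^2t_1$, so $t_1=1$ and $t=s^2$. This proves (1). It also shows that $s>s_1$ when $\Sigma$ is thick, and dually $t>t_1$.

Now let $\Sigma$ be thick and put $e=s_1t_1\ge4$. Then $s,t\ge e$ and $|\Sigma|=(s_1+1)(e+1)<2s_1e$.

Suppose that $t_2>t_1$, so that $t_2\ge e$. If $s>s_2$, then $s\ge s_2t_2\ge s_1e$. If $s=s_2$, then $t\ge st_2\ge e^2$. In either case $|\cP|>s^2t\ge4s_1^2e^2>|\Sigma|^2$.

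Suppose that $t_2=t_1$. Then $e\le s_2\le t_1^2$, so $s_1\le t_1$. Also $t\ge s_2t_2\ge et_1$, and hence $|\cP|>(e+1)e^2t_1$. If $t_1\ge3$, then $(s_1+1)^2\le\frac32s_1(t_1+1)\le2e$, and
\[
|\Sigma|^2\le 2e(e+1)^2\le 3e^2(e+1)<|\cP|.
\]
Otherwise $s_1=t_1=2$.
\end{proof}

\section{Point-primitive automorphism groups of type PA}

This section is devoted to the following theorem.

\begin{thm}\label{thm:PA}
If $G$ is a point-primitive automorphism group of $\cS$ of type PA, then both conclusions of Theorem~\ref{thm:main} hold.
\end{thm}

We write $\cP=\Omega^r$ with $r\ge2$, and put $n=|\Omega|\ge5$. The socle of $G$ is $N=T_1\times\cdots\times T_r$, where $T_i$ is a copy of the nonabelian simple group $T$ acting on the $i$-th coordinate. The group $G$ permutes the coordinates transitively, and the stabilizer of a coordinate induces on $\Omega$ a primitive group with socle $T$. Put $k=|T_\alpha|$ for $\alpha\in\Omega$, so that $k>1$ and $|T|=nk$. We use two standard facts.
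\begin{itemize}
\item[(A1)] By primitivity, $T_\alpha$ is self-normalizing in $T$, and $\alpha$ is its only fixed point.
\item[(A2)] Some element of $T$ fixes no point of $\Omega$. Since $T$ is not a Frobenius group, some nonidentity element of $T_\alpha$ fixes at least two points.
\end{itemize}

An \emph{$i$-column} is an orbit of $T_i$. An \emph{$i$-layer} is the set of all points with a given $i$-th coordinate. The group $G$ is transitive on the columns and on the layers. For $x\in\cP$, let $K_i(x)$ be the stabilizer of $x$ in $T_i$. By (A1), the $i$-layer through $x$ is the set of fixed points of $K_i(x)$, and the $i$-column through $x$ is that of $\prod_{j\ne i}K_j(x)$. These sets are orbits of $\prod_{j\ne i}T_j$ and of $T_i$ respectively, so Proposition~\ref{prop:hom} applies to both. We also note:
\begin{itemize}
\item[(A3)] If a line $\ell$ contains two points $x,y$ of an $i$-layer, then either $\ell$ lies in that layer, or $\ell$ contains two points of an $i$-column.
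\end{itemize}
Indeed, $K_i(x)$ fixes $\ell$, and it moves each point outside the layer within its $i$-column.

Fix a point $x$, and let $\Sigma$ be the $1$-layer through $x$. Then
\begin{equation}\label{eq:layer}
|\Sigma|^2=n^{2r-2}\ge|\cP|>(s+1)^2,
\end{equation}
so $\Sigma$ does not lie on a line. By (A2), there is an automorphism $\theta=(h,1,\ldots,1)\ne1$ with $\Sigma\subsetneq\cP_0(\theta)$. Automorphisms of this form also underlie the bound $r\le4$ in \cite{BPP}.

\begin{lemma}\label{lem:notthick}
The layer $\Sigma$ is neither a full grid nor a thick subquadrangle.
\end{lemma}
\begin{proof}
If $\Sigma$ is a full grid, then $t=s^2$ by Lemma~\ref{lem:chain}, and $n=|\cP|/|\Sigma|=s^2-s+1$. Now $n$ divides $|\Sigma|=(s+1)^2=n+3s$ and is coprime to $s$. So $n\mid3$, a contradiction.

Suppose that $\Sigma$ is thick. By Lemma~\ref{lem:chain} and \eqref{eq:layer}, it has order $(2,2)$, and $s>2$. Thus $n^{r-1}=15$, so $r=2$ and $n=15$. A secant $\ell$ of $\Sigma$ does not lie in $\Sigma$, so by (A3) it contains two points with the same second coordinate. Hence $\ell$ is fixed by the stabilizer in $T_2$ of some point of $\Sigma$.

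The quadrangle of order $(2,2)$ is unique \cite[5.2.3]{PT}. Its points are the $2$-subsets of a $6$-set, its lines are the partitions into three such subsets, and its automorphism group is $\Sym(6)$. So $T_2$ is $\Alt(5)$ or $\Alt(6)$. A subgroup of index $15$ in $\Alt(5)$ is not self-normalizing, contrary to (A1). In $\Alt(6)$ a point stabilizer contains a $3$-cycle, which fixes no line. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:ovoid}
Every layer is a partial ovoid.
\end{lemma}
\begin{proof}
Suppose not. By Proposition~\ref{prop:hom} and Lemma~\ref{lem:notthick}, $\Sigma$ is a grid that is not full. Some secant of $\Sigma$ is then not contained in $\Sigma$, so by (A3) the columns are not partial ovoids. The $2$-column through $x$ lies in $\Sigma$, so the columns are not thick subquadrangles. Hence either every column lies on a line, or every column is a grid. In the second case the two reguli have the same size, because the stabilizer of a column is primitive on it.

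By an \emph{$i$-segment} we mean the intersection of an $i$-column with one of its secants. The stabilizer $X$ in $T_i$ of an $i$-segment is transitive on that segment and fixes the line containing it. Moreover, $X$ fixes no point of $\Omega$. This is clear if the segment is a whole column. If the column is a grid, it holds because $X$ is transitive on the regulus that does not contain the segment.

For a line $\ell$, let $D(\ell)$ be the set of all $i$ such that $\ell$ contains an $i$-segment. Suppose that $D(\ell)\ne\varnothing$. If $i\in D(\ell)$, then the group $X$ above moves every point of $\ell$ within its $i$-column, so every point of $\ell$ lies in an $i$-segment contained in $\ell$. The stabilizers of these segments through a given point lie in different factors of $N$, and they all fix $\ell$. Therefore:
\begin{itemize}
\item[(i)] the product of the sizes of the segments in $\ell$ through a given point is at most $s+1$.
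\end{itemize}
An $i$-segment lies in a $j$-layer for each $j\ne i$, so (A3) gives:
\begin{itemize}
\item[(ii)] if $j\notin D(\ell)$, then the $j$-th coordinate is constant on $\ell$.
\end{itemize}

Let $c$ be the number of lines $\ell$ through $x$ with $D(\ell)\ne\varnothing$. The size of a column through $x$ is the product of the sizes of its segments through $x$. So $n^r\le(s+1)^c$ by (i), and $c\ge3$ by \eqref{eq:size}. Each of these $c$ lines with $D(\ell)\ne\{1\}$ is a secant of $\Sigma$, and only two secants of $\Sigma$ pass through $x$. Hence one of them has $D(\ell)=\{1\}$, and by (ii) it is contained in a column.

If the columns are grids, it follows that $n=(s+1)^2$ and $|\cP|\ge(s+1)^4$, contrary to \eqref{eq:size}. Otherwise every column is a line. Then $n=s+1$, and $r\ge3$ by \eqref{eq:size}. The $2$-column and the $3$-column through $x$ are two lines contained in $\Sigma$, so $\Sigma$ is a full grid. This contradiction completes the proof.
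\end{proof}

\begin{lemma}\label{lem:semireg}
The product of any $r-1$ of the groups $T_i$ is semiregular on $\cL$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to consider $T_1\times\cdots\times T_{r-1}$. Suppose that a nonidentity element of this group fixes a line $\ell$. The points of $\ell$ have distinct $r$-th coordinates by Lemma~\ref{lem:ovoid}, so they are all fixed. Let $g\in T_i$ be a nontrivial component of the element. Then $g$ also fixes $\ell$ pointwise, and $\cP_0(g)$ contains an $i$-layer $\Pi$.

We apply Lemma~\ref{lem:fixed} to $g$. Case (a) does not hold, and neither does (c), because $\Pi$ is a partial ovoid. The intersection of all lines fixed by $g$ is a $T_r$-invariant subset of $\ell$. It is empty, since the orbits of $T_r$ are partial ovoids of size $n$. This excludes (b). The fixed substructure is not a dual grid, as $|\ell|\ge3$. It is not a grid, as it contains a partial ovoid of size $|\Pi|>s+1$.

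So it is a proper thick subquadrangle of order $(s,t')$. By Lemma~\ref{lem:basic}, $|\Pi|\le st'+1\le t+1$. Then $|\cP|\le|\Pi|^2\le(t+1)^2$, contrary to \eqref{eq:size}.
\end{proof}

\begin{lemma}\label{lem:arith}
Let $d$ be the odd part of $s+1$.
\begin{enumerate}
\item[(1)] We have $\fix(h)\le n/(s+1)$ for all $1\ne h\in T$. In particular, $n\ge2(s+1)$.
\item[(2)] We have $k\mid n$, $k^{r-1}\mid t+1$ and $k^{r-1}\mid s-1$. In particular, $n$ is even.
\item[(3)] We have $s+t\mid st+1$, and every prime divisor of $n$ divides $s+t$.
\item[(4)] We have $\gcd(d,t+1)=1$ and $d\mid n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The automorphism $(h,1,\ldots,1)$ fixes no line, so its $\fix(h)n^{r-1}$ fixed points form a partial ovoid. Thus $\fix(h)n^{r-1}\le st+1=n^r/(s+1)$. The second claim follows from (A2).

(2) Put $R=T_1\times\cdots\times T_{r-1}$ and $\kappa=k^{r-1}$. For any point $z$, the group $R_z$ has order $\kappa$ and is semiregular on the lines through $z$. Hence $\kappa\mid t+1$.

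Let $\Pi$ be an $r$-layer. For $z\notin\Pi$, let $\tau(z)$ be the number of points of $\Pi$ collinear with $z$. Since $R_z$ preserves $\Pi$, and a line meets $\Pi$ at most once, $\kappa$ divides $\tau(z)$. Now fix a line $\ell$. It meets exactly $s+1$ of the $r$-layers, of which there are $n>s+1$. Choosing $\Pi$ disjoint from $\ell$ and projecting it onto $\ell$, we obtain
\[
n^{r-1}=\sum_{z\in\ell}\tau(z)\equiv0\pmod\kappa,
\]
so $k\mid n$. Choosing instead $\Pi$ to meet $\ell$ in a point $y$, we obtain
\[
n^{r-1}-1=\sum_{z\in\ell\setminus\{y\}}(\tau(z)-1)\equiv-s\pmod\kappa,
\]
so $\kappa\mid s-1$. Finally, $|T|=nk$ is even and $k\mid n$, so $n$ is even.

(3) Every $g\in T_1$ preserves each $r$-layer, so $\cP_1(g)=\varnothing$. By (A2), some such $g$ is anisotropic, and Lemma~\ref{lem:benson} gives $s+t\mid st+1$. Let $p$ be a prime divisor of $n$. If $p\mid k$, then $p$ divides $(s-1)+(t+1)=s+t$. Otherwise an element of order $p$ in $T_1$ has no fixed points, and $p\mid s+t$ by Lemma~\ref{lem:ott}.

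(4) An odd prime dividing both $s+1$ and $t+1$ would divide $n$ but not $s+t$, contrary to (3). By Lemma~\ref{lem:semireg}, $|R|=n^{r-1}\kappa$ divides $|\cL|=n^r(t+1)/(s+1)$. So $s+1$ divides $n(t+1)$, and $d\mid n$.
\end{proof}

\begin{lemma}\label{lem:even}
The group $T_\alpha$ contains no nontrivial Sylow subgroup of $T$, and $k$ is even.
\end{lemma}
\begin{proof}
The first claim holds because $k\mid n$. Suppose that $k$ is odd. By \cite[Theorem 2]{LSa}, see also \cite[Lemma 2.1]{LSh}, one of the following holds:
\begin{itemize}
\item $T=\Alt(p)$ with $p$ prime, and $T_\alpha$ has order $p(p-1)/2$;
\item $T=\PSL(2,q)$, and $T_\alpha$ is a Borel subgroup;
\item $T=\PSL^\epsilon(m,q)$ with $m$ an odd prime and $\epsilon=\pm1$, and $T_\alpha$ is the normalizer of a torus of order $(q^m-\epsilon)/((q-\epsilon)\gcd(m,q-\epsilon))$;
\item $T$ is sporadic, and $T_\alpha$ is the normalizer of a Sylow subgroup of prime order.
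\end{itemize}
In each case $T_\alpha$ contains a nontrivial Sylow subgroup of $T$. In the third case, take a primitive prime divisor of $q^m-1$ if $\epsilon=1$, and of $q^{2m}-1$ if $\epsilon=-1$. Such a prime exists by Zsigmondy's theorem, since $\mathrm{PSU}(3,2)$ is not simple.
\end{proof}

\begin{prop}\label{prop:two}
We have $r=2$.
\end{prop}
\begin{proof}
Suppose that $r\ge3$. Since $k$ is even and $k^{r-1}\mid s-1$, we have $s\equiv1\pmod4$, so $s+1=2d$. By Lemma~\ref{lem:arith}, $n=(s+1)w$ for an integer $w\ge2$. Therefore
\[
st+1=(s+1)^{r-1}w^r.
\]
Reducing modulo $s$ gives $w^r\equiv1\pmod s$, so $w^r\ge s+1$. Hence $st+1\ge(s+1)^3>s^3+1$, which contradicts $t\le s^2$.
\end{proof}

For two factors we obtain more from automorphisms of order $2$ and $3$. As in \cite[Proposition 3.2]{DF}, the absence of triangles lets us evaluate Benson's congruence for them.

\begin{lemma}\label{lem:23}
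We have $k^2\mid t+1$. If $h\in T$ has order $2$ or $3$, then $d\mid\fix(h)^2$.
\end{lemma}
\begin{proof}
Suppose that an element $(h_1,h_2)\in N$ of prime order $p$ fixes a point $y$ and a line $\ell$ through $y$. Then $p\mid k$, so $s\equiv1\pmod p$, and the element fixes a second point of $\ell$. Both $(h_1,1)$ and $(1,h_2)$ fix these two points, and hence fix $\ell$. This contradicts Lemma~\ref{lem:semireg}. So $N_y$ is semiregular on the lines through $y$, and $k^2\mid t+1$.

Now let $g=(h,h)$. We may assume that $\fix(h)>0$. Then $g$ fixes no line, since projecting a fixed point onto a fixed line would give a fixed point on that line. If $y\in\cP_1(g)$, then the two or three points of $y^{\langle g\rangle}$ are pairwise collinear, so they lie on a fixed line. Hence $\cP_1(g)=\varnothing$. By Lemmas~\ref{lem:benson} and \ref{lem:arith}~(3),
\[
s+t\ \text{ divides }\ (t+1)\,\fix(h)^2.
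\]
Since $d^2$ divides $n^2=(s+1)(st+1)$, we have $d\mid st+1$. So $d$ divides $(s+1)(t+1)-(st+1)=s+t$. As $\gcd(d,t+1)=1$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:psl}
The group $T$ is not isomorphic to $\PSL(2,q)$.
\end{lemma}
\begin{proof}
Suppose that $T=\PSL(2,q)$. The possibilities for $T_\alpha$ are listed in \cite[Tables 8.1 and 8.2]{BHR}. A Borel subgroup and a dihedral torus normalizer each contain a nontrivial Sylow subgroup, so these are excluded by Lemma~\ref{lem:even}.

Next let $T_\alpha$ be a subfield subgroup, with $q=q_0^e$, $e$ prime and $q_0\ge3$. Then $n$ divides $q_0^{e-1}(q^2-1)/(q_0^2-1)$, and $(q^2-1)/(q_0^2-1)\equiv e\pmod{q_0^2-1}$. Since $k\mid n$, the composite number $(q_0^2-1)/\gcd(2,q_0-1)$ divides $e$, which is absurd.

In the remaining cases $q$ is odd and $T_\alpha$ is $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$. Then $12\mid k$, so $s+1=2d\ge14$. Let $q\equiv\epsilon\pmod4$ with $\epsilon=\pm1$. The group $T$ has one class of involutions $h$, and $\fix(h)=(q-\epsilon)i/k$, where $i\in\{3,9,15\}$ is the number of involutions in $T_\alpha$. The odd number $d$ is coprime to $k$, and hence to $i$. By Lemma~\ref{lem:23}, $d$ divides $(q-\epsilon)^2$. It also divides $|T|$, so $d\mid q-\epsilon$. Therefore $14\le s+1\le(q+1)/2$, and \eqref{eq:size} gives
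\[
q(q^2-1)/120\le n<(s+1)^2\le(q+1)^2/4.
\]
Thus $q\in\{27,29,31\}$. For none of these does $144$ divide $|T|$, although $k^2$ divides $|T|$.
\end{proof}

Theorem~\ref{thm:PA} now follows from Lemmas~\ref{lem:arith}, \ref{lem:even}, \ref{lem:23} and \ref{lem:psl} and Proposition~\ref{prop:two}. The inequality $n/(s+1)<n^{1/2}$ in Table~\ref{tab:1} holds by \eqref{eq:size}.

\section{Point-primitive automorphism groups of type TW, SD or CD}

In this section, $G$ is a point-primitive automorphism group of $\cS$ of type TW, SD or CD. The arguments apply equally to types HS and HC, which are known not to occur \cite{BPP,DF}. For type HS the divisibility $s+t\mid st+1$ is part of \cite[Lemma 4.2]{DF}.

Write the socle as $N=T_1\times\cdots\times T_m$, where $m\ge2$ and each $T_i$ is isomorphic to a nonabelian simple group $T$. Then $|\cP|$ is a power of $|T|$. Fix a point $x$. By the O'Nan-Scott Theorem \cite{LPS}, every inner automorphism of $T_i$ is induced by an element of $G_x$. For the diagonal and holomorph types, this holds because $N_x$ projects onto $T_i$. For type TW it is part of the description of the type; here $N$ is a Singer group, and the elements in question are multipliers.

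\begin{lemma}\label{lem:central}
If $1\ne a\in T_i$, then $a$ has no fixed points, and $\cP_1(a)$ is either $\varnothing$ or $\cP$.
\end{lemma}
\begin{proof}
For $b\in T_i$, choose $\theta\in G_x$ acting on $T_i$ as conjugation by $b$. Then $\theta^{-1}b$ centralizes $T_i$ and maps $x$ to $x^b$. So the orbit of $x$ under $C_G(T_i)$ contains $x^{T_i}$. This orbit is invariant under each $T_j$ with $j\ne i$, so it is $\cP$. Each of $\cP_0(a)$, $\cP_1(a)$ and $\cP_2(a)$ is invariant under $C_G(T_i)$, and $\cP_0(a)\ne\cP$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:aniso}
The group $N$ contains an anisotropic element.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:central}, each orbit $y^{T_i}$ consists of pairwise collinear points. So it lies on a unique line $\ell_i(y)$, which is fixed by $T_i$. We have $\ell_i(y^g)=\ell_i(y)^g$ for $g\in N$. Since $N$ is transitive on $\cP$, it fixes no line. Hence there are $i,j$ such that $\ell_i(y)\ne\ell_j(y)$ for one point $y$, and so for all $y$.

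Take nonidentity elements $a\in T_i$ and $b\in T_j$. For any point $y$, the points $y$ and $y^{ab}$ differ from $y^a$ and lie on the distinct lines $\ell_i(y^a)$ and $\ell_j(y^a)$. They are therefore distinct and noncollinear. So $ab$ is anisotropic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Type PA is covered by Theorem~\ref{thm:PA}. For the other types, $s+t$ divides $st+1$ by Lemmas~\ref{lem:aniso} and \ref{lem:benson}. If a prime $p$ divides $|\cP|$, then $T_1$ has an element of order $p$, and $p\mid s+t$ by Lemmas~\ref{lem:central} and \ref{lem:ott}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) If $G$ is affine, then $(s,t)=(2^f-1,2^f+1)$ by \cite{DWT}, so $s$ and $t$ are odd and coprime. Suppose that $G$ is neither affine nor almost simple. Then $|\cP|$ is even, by Lemma~\ref{lem:arith}~(2) or because it is a power of $|T|$. By Theorem~\ref{thm:main}~(1), $s+t$ is even and divides $st+1$. So $s$ and $t$ are again odd and coprime.

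(2) Let $\pi$ be the set of prime divisors of $|T|$. We use the unit equation theorem \cite{Evertse}: up to a common factor, there are only finitely many $5$-tuples of nonzero integers with all prime divisors in $\pi$ whose sum is zero and which have no vanishing proper subsum. By Theorem~\ref{thm:main}~(1), every term of the identity
\[
(s+1)^2+(s+t)+(st+1)-2(s+1)-(s+1)(s+t)=0
\]
has all its prime divisors in $\pi$. If a proper subsum vanishes, then so does its complement, and hence some two terms cancel. Of the six pairs of terms with opposite signs, only $s+t$ and $-2(s+1)$ can cancel when $s,t\ge2$, and then $t=s+2$. So for $t\ne s+2$, the ratio $(s+1)/2$ of the first and fourth terms, taken without sign, has finitely many values. Thus $s$ is bounded, and so is $t\le s^2$.
\end{proof}

\section{Concluding remarks}

We have removed the product actions with three or four factors from the list in \cite{BPP}, and proved the conjecture of Bamberg, Popiel and Praeger for every order that fails the conditions in Theorem~\ref{thm:main}~(1). For the orders that satisfy them, our arguments do not exclude type TW, the groups of type SD and CD listed in \cite{DF}, or the two-factor product actions allowed by Theorem~\ref{thm:main}~(2).

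The conditions in Theorem~\ref{thm:main}~(1) cannot finish the proof on their own. They hold for $(s,t)=(q-1,q+1)$ with $q$ a power of $|T|$, and then $|\cP|=q^3$. By Corollary~\ref{cor:main}~(2), for a given $T$ all but finitely many quadrangles with a point-primitive group of type TW would have an order of the form $(q-1,q+1)$. The conditions also hold for $(s,s^2-s-1)$, where $|\cP|=(s^2-1)^2$ is a square.

For two factors, Table~\ref{tab:1} turns the remaining problem into one about simple groups. It requires a primitive action in which $|T_\alpha|$ divides the degree, while the odd part of $s+1$ divides the square of the number of fixed points of every element of order $2$ or $3$. Lemma~\ref{lem:psl} shows how these conditions can be used, and it would be interesting to know whether any simple group satisfies them.

\end{document}
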